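\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gate}{\mathfrak g}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that extensions of rank 1 PGF groups are hierarchically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dowdall, Durham, Leininger, Russell and Sisto proved that a parabolically geometrically finite subgroup of the mapping class group with cyclic peripherals has a hierarchically hyperbolic surface group extension. We give a short proof. Their combination theorem for graph bundles is replaced by a parity count in a single fiber, which finds a shortcut in every long cycle. One flaring estimate drives both this count and the construction of the hierarchy.
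\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\dot S$ be $S$ with one puncture. By the Birman exact sequence, the preimage $\Gamma_G<\Mod(\dot S)$ of a subgroup $G<\Mod(S)$ is an extension
\[1\to\pi_1S\to\Gamma_G\to G\to 1.\]
It is Gromov hyperbolic exactly when $G$ is convex cocompact \cite{FM,Ham,MS}. The surface subgroups of Leininger and Reid \cite{LR} contain multitwists, so their extensions are not hyperbolic. Dowdall, Durham, Leininger, Russell and Sisto recently proved the following substitute.

\begin{theorem}[{\cite[Theorem 1.1]{DDLRS}}]\label{thm:LR}
The extension of a Leininger--Reid surface group is a hierarchically hyperbolic group.
\end{theorem}

These groups are parabolically geometrically finite (PGF) with cyclic peripherals \cite{Udall}, so this is a case of the next theorem. It is \cite[Theorem 1.2]{DDLRS}, stated there for cyclic peripherals. Earlier cases include Veech groups \cite{DDLS,Bon}.

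\begin{theorem}\label{thm:main}
Let $G<\Mod(S)$ be PGF with virtually cyclic peripheral subgroups. Then $\Gamma_G$ is a hierarchically hyperbolic group.
\end{theorem}

The purpose of this paper is to give a shorter proof. The main step concerns a bundle of trees $\E$ on which $\Gamma_G$ acts, and it holds for peripherals of any rank.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{DDLRS}}]\label{thm:hyp}
For every PGF group with an infinite peripheral subgroup, the tree bundle $\E$ is hyperbolic.
\end{theorem}

\subsection{Relation to earlier work}
The fibers of $\E$ are not properly embedded, so the combination theorems of Bestvina--Feighn \cite{BF} and Mj--Sardar \cite{MS} do not apply. In \cite{DDLRS} this is overcome by a new combination theorem, proved by showing in turn that ladders with a neck, double ladders, general ladders and tripod bundles are hyperbolic. We use no combination theorem for bundles, and we do not reprove theirs. Instead we exclude long bi-Lipschitz cycles from $\E$ and apply a criterion of Hume and Mackay \cite{HM}. This argument, in Section \ref{sec:cycles}, is the main new point.

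Several ideas are borrowed. The graph $\E$ comes from \cite{DDLRS}. So does the idea of proving flaring with subsurface projections in $\dot S$, and that of building retractions from convex regions of $\HH$. Lemmas \ref{lem:bgi} and \ref{lem:fill} have counterparts there and in \cite{Udall}. Blowing up a graph by quasimorphisms, with two kinds of edges between maximal simplices, follows \cite{HMS,HRSS}, and organizing the verification around gates follows Mangioni \cite{Man}. We prove all that we need of these constructions. Our only input about hierarchical hyperbolicity is the general criterion of \cite{BHMS}, which \cite{DDLRS} also uses.

\subsection{Outline of the paper and of the proof}
Section \ref{sec:background} lists standard facts. Section \ref{sec:bundle} defines $\E$ and proves the flaring estimate, Lemma \ref{lem:flare}. The estimate implies that two short paths lying on opposite sides of a fiber cast shadows on it with small overlap. Given a long cycle, we cut it into pieces and color them by side. In a tree a closed path crosses each edge an even number of times, so the two colors cover the same edges modulo $2$. The overlaps then form a shortcut across the cycle.

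Section \ref{sec:hhg} builds the hierarchy. There the same estimate bounds the projection of one convex region to another, which gives the required retractions.

\section{Background}\label{sec:background}

\subsection{Conventions}
Graphs carry their path metrics, and groups carry left-invariant word metrics. The words ``bounded'' and ``close'', and the symbol $O(1)$, refer to constants that depend only on data already fixed. We write $(u|w)_v$ for the Gromov product. For a hyperbolic graph we choose the constant $\delta$ so that
\begin{equation}\label{eq:gromov}
d(v,[u,w])\le (u|w)_v+\delta,\qquad (u_0|u_j)_v\ge\min_{1\le i\le j}(u_{i-1}|u_i)_v-\delta\lceil\log_2 j\rceil .
\end{equation}
If a group acts on two connected graphs with the same vertex set, each with finitely many orbits of edges, then the two metrics are bi-Lipschitz.

\subsection{Curve graphs and subsurface projections}
Let $R$ be $S$ or $\dot S$. Its curve graph $\C(R)$ is hyperbolic \cite{MM1}. Subsurfaces are connected, essential and not pairs of pants; annuli are allowed. A multicurve \emph{cuts} $Z$ if its projection to $Z$ is nonempty, and $d_Z$ denotes distance between projections. We use three facts.
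\begin{enumerate}
\item[(P1)] $d_Z(\alpha,\beta)$ is bounded in terms of the intersection number $i(\alpha,\beta)$ \cite{MM2}.
\item[(P2)] There is $M$ such that, if every vertex of a geodesic in $\C(R)$ cuts the proper subsurface $Z$, then its endpoints satisfy $d_Z\le M$ \cite[Theorem 3.1]{MM2}.
\item[(P3)] If curves $\alpha,\beta$ satisfy $d_Z(\alpha,\beta)\le K$ for every $Z\subseteq R$ that both cut, then $i(\alpha,\beta)$ is bounded in terms of $K$ \cite{CR}, \cite[Theorem 2.10]{Wat}.
\end{enumerate}

\begin{lemma}\label{lem:bgi}
Let $\alpha_0,\dots,\alpha_n$ be multicurves forming a $\kappa$--quasigeodesic in $\C(R)$, with $i(\alpha_{j-1},\alpha_j)\le\kappa$ for all $j$. If they all cut the proper subsurface $Z$, then $d_Z(\alpha_0,\alpha_n)$ is bounded in terms of $\kappa$.
\end{lemma}

\begin{proof}
By the Morse lemma there is $r$ such that (P2) applies to a geodesic joining the ends of any stretch of the sequence that stays $r$--far from $\partial Z$. The indices of the terms within $r$ of $\partial Z$ lie in an interval of bounded length. Apply (P2) before and after this interval, and (P1) to each remaining step.
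\end{proof}

\subsection{A hyperbolicity criterion}
A cycle $c$ in a graph is \emph{$18$--bi-Lipschitz} if $d(x,y)\ge d_c(x,y)/18$ for all $x,y\in c$, where $d_c$ is distance along $c$.

\begin{proposition}[{\cite[Proposition 5.1]{HM}}]\label{prop:HM}
A connected graph is hyperbolic if and only if its $18$--bi-Lipschitz cycles have bounded length.
\end{proposition}

\section{Hyperbolic tree bundles over PGF groups}\label{sec:bundle}

\subsection{PGF groups and the base graph}

\begin{definition}[\cite{DDLS}]
A finitely generated group $G<\Mod(S)$ is \emph{PGF} if it is hyperbolic relative to finitely many subgroups $H_i$, each having a finite index abelian subgroup of multitwists, and the orbit map from the coned-off Cayley graph $\hat G$ to $\C(S)$ is a quasi-isometric embedding.
\end{definition}

Finite peripheral subgroups can be discarded. If none remain, then $G$ is convex cocompact \cite{KL,Ham}, so $\Gamma_G$ is hyperbolic and Theorem \ref{thm:main} is classical. We therefore assume that there are peripherals and that all are infinite. Write $\Gamma=\Gamma_G$ and $\Pi=\pi_1S$, and let $\bar g\in G$ be the image of $g\in\Gamma$.

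Each $H_i$ has a finite index normal abelian subgroup of multitwists, whose supports form an $H_i$--invariant multicurve. To the coset $gH_i$ we assign the image of this multicurve under $g$.

\begin{lemma}\label{lem:fill}
The multicurves of two distinct cosets fill $S$.
\end{lemma}

\begin{proof}
The two twist groups are infinite and lie in distinct maximal parabolic subgroups. So they generate an infinite non-parabolic subgroup, which contains an element acting loxodromically on $\hat G$ \cite{Bow,Osin}, and hence on $\C(S)$. Such a subgroup fixes no curve, but it would fix any curve missing both multicurves.
\end{proof}

We identify the cosets with their multicurves, and make them the vertices of a connected $G$--graph $\B$ with finitely many orbits of edges. Then $\B$ is quasi-isometric to $\hat G$. It is therefore $\delta$--hyperbolic and quasi-isometrically embedded in $\C(S)$. The stabilizer $H_v$ of a vertex $v$ is conjugate to some $H_i$.

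\subsection{The tree bundle}
Fix a hyperbolic metric on $S$ and realize multicurves by geodesics. A \emph{$v$--wall} is a component of the preimage of $v$ in $\HH$. A \emph{$v$--region} is the closure of a complementary component of the $v$--walls. Let $T_v$ be the dual tree, and let $C_x$ be the convex region corresponding to a vertex $x\in T_v$. The group $\Mod(\dot S)<\mathrm{Aut}(\Pi)$ acts on $\partial\HH$, and so permutes walls and regions.

The vertices of $\E$ are those of the forest $\T=\bigsqcup_{v\in\B}T_v$, and $p\colon\E\to\B$ sends $T_v$ to $v$. Distinct vertices $x,y$ are adjacent in $\E$ if $d_\B(px,py)\le1$ and $C_x\cap C_y\ne\emptyset$. A mapping class $g$ has a representative taking the geodesics $v\cup w$ to the geodesics $gv\cup gw$, so $\Gamma$ acts on $\E$. There are finitely many orbits of edges, because for each $v$ only finitely many $v$--regions meet a compact fundamental domain for $\Pi$.

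Given $a\in\HH$, we can lift any path in $\B$ to $\E$ by choosing regions that contain $a$. We call this a \emph{lift through $a$}. In particular,
\begin{equation}\label{eq:meet}
C_x\cap C_y\neq\emptyset\quad\Longrightarrow\quad d_\E(x,y)\le d_\B(px,py)+1.
\end{equation}

Placing the puncture in the interior of $C_x$ turns $v$ into a multicurve $\dot x$ in $\dot S$. The map $x\mapsto\dot x$ is injective and $\Mod(\dot S)$--equivariant \cite[Section 7]{KLS}. If $x,y$ are adjacent in $\E$, then $i(\dot x,\dot y)\le i(px,py)$: either $px=py$ and the multicurves are disjoint, or the interiors of the regions share a point at which to place the puncture. So $\E\to\C(\dot S)$ is coarsely Lipschitz. Forgetting the puncture is $1$--Lipschitz, so lifts of geodesics of $\B$ give uniform quasigeodesics in $\C(\dot S)$, to which Lemma \ref{lem:bgi} applies.

\subsection{Flaring and shadows}

\begin{lemma}\label{lem:flare}
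There are $N,\lambda\ge1$ with the following property, for every integer $L\ge0$. Let $\gamma,\gamma'$ be lifts to $\E$ of a geodesic $[u,w]\subset\B$, with
\[d_\E(\gamma(u),\gamma'(u))\le L\quad\text{and}\quad d_\E(\gamma(w),\gamma'(w))\le L.\]
If the vertex $v\in[u,w]$ is at distance at least $\lambda L$ from $u$ and $w$, then $d_{T_v}(\gamma(v),\gamma'(v))\le N$.
\end{lemma}

\begin{proof}
All bounds below are independent of $L$. Put $x=\gamma(v)$ and $x'=\gamma'(v)$. In $\C(\dot S)$ the quasigeodesics $\dot\gamma,\dot\gamma'$ have endpoints $O(L)$ apart. If $\lambda$ is large, thinness of quadrilaterals puts $\dot x$ close to some $\dot\gamma'(v')$. Forgetting the puncture shows that $v'$ is close to $v$. Hence $d_{\dot S}(\dot x,\dot x')$ is bounded.

Now let $Z\subsetneq\dot S$ be cut by both $\dot x$ and $\dot x'$. We claim that $d_Z(\dot x,\dot x')$ is bounded. By (P2) we may assume that $\partial Z$ is close to $\dot x$ in $\C(\dot S)$. A boundary curve of $Z$ remains essential in $S$, so by Lemma \ref{lem:fill} it crosses all but at most one vertex of $\B$. Exchanging $u$ and $w$ if necessary, there is no exception in $[u,v]-\{v\}$. Then all vertices of $\dot\gamma$ and $\dot\gamma'$ over $[u,v]$ cut $Z$, and Lemma \ref{lem:bgi} bounds $d_Z(\dot x,\dot\gamma(u))$ and $d_Z(\dot x',\dot\gamma'(u))$. If $L=0$, the claim follows. If $L\ge1$, a geodesic from $\dot\gamma(u)$ to $\dot\gamma'(u)$ has length $O(L)$, while its distance from $\partial Z$ at the start is at least a fixed multiple of $\lambda L$, less a constant. For large $\lambda$, (P2) bounds $d_Z(\dot\gamma(u),\dot\gamma'(u))$, and the claim follows again.

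Applying (P3) to components bounds $i(\dot x,\dot x')$. Thus the pair $(\dot x,\dot x')$ lies in one of finitely many $\Mod(\dot S)$--orbits, and the orbit determines $d_{T_v}(x,x')$.
\end{proof}

Let $P$ be a vertex or a path in $\E$. Its \emph{shadow} $P^v\subset T_v$ is spanned by the $v$--regions that meet $\bigcup_{x\in P}C_x$. This union is connected, so the shadow is a subtree.

\begin{lemma}\label{lem:overlap}
Let $P,Q$ be paths in $\E$ of length at most $L$, and let $u\in p(P)$ and $w\in p(Q)$. Suppose that $(u|w)_v\le s$, and that $u$ and $w$ are at distance at least
\[D=\lambda(3L+2)+s+\delta\]
from $v$. Then $\diam_\E(P^v\cap Q^v)\le N+2(s+\delta+1)$.
\end{lemma}

\begin{proof}
Choose a vertex $m\in[u,w]$ within $s+\delta$ of $v$. If $z\in P^m\cap Q^m$, then $C_z$ contains a point $a$ of a region of $P$ and a point $b$ of a region of $Q$. Lift $[m,u]$ through $a$ and $[m,w]$ through $b$, both starting at $z$. This gives a lift of $[u,w]$ containing $z$, whose ends are within $L+1$ of $P$ and $Q$ by \eqref{eq:meet}. Any two such lifts have ends at most $3L+2$ apart. By Lemma \ref{lem:flare}, $P^m\cap Q^m$ has diameter at most $N$.

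Now take $y,y'\in P^v\cap Q^v$. The subtrees $P^m$ and $Q^m$ each meet both $y^m$ and $(y')^m$. So either $y^m$ meets $(y')^m$, or the bridge between them lies in $P^m\cap Q^m$. In both cases they are at most $N$ apart, and \eqref{eq:meet} gives $d_\E(y,y')\le N+2(d_\B(v,m)+1)$.
\end{proof}

\subsection{Shortcuts in cycles, and the hyperbolicity of $\E$}\label{sec:cycles}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By Proposition \ref{prop:HM}, it suffices to derive a contradiction from an $18$--bi-Lipschitz cycle $c\subset\E$ of very large length $n$.

\smallskip
\emph{Case 1: $\diam p(c)\le n/200$.} Pick $v\in p(c)$ and divide $c$ into three arcs of length at least $\lfloor n/3\rfloor$. Their shadows in $T_v$ are pairwise intersecting subtrees, so they share a vertex. By \eqref{eq:meet}, each arc has a point within $n/200+1$ of this vertex. Two of these three points are at least $\lfloor n/3\rfloor$ apart along $c$. So $\lfloor n/3\rfloor/18\le n/100+2$, which fails for large $n$.

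\smallskip
\emph{Case 2: there are $x,x'\in c$ whose images $u,w\in\B$ are more than $n/200$ apart.} Let $\alpha,\beta$ be the two arcs of $c$ from $x$ to $x'$, and let $v$ be a middle vertex of $[u,w]$. Cut $\alpha$ and $\beta$ into paths of length at most $L=\lceil n^{2/3}\rceil$, called \emph{pieces}, with $k\le n^{1/3}+2$ pieces in all. Put $s=\delta\lceil\log_2k\rceil$ and take $D$ from Lemma \ref{lem:overlap}. Then $L$, $D$ and $k^2(s+1)$ are all $o(n)$.

For each piece $P$ choose $u_P\in p(P)$, taking $u_P=u$ for the two initial pieces and $u_P=w$ for the two final ones. Call $P$ \emph{near} if $d_\B(v,u_P)<D$, and \emph{far} otherwise. Color $P$ \emph{red} if $u_P$ can be reached from $u$ by a chain of points $u_Q$ whose consecutive Gromov products at $v$ exceed $s$, and \emph{blue} otherwise. The coloring has three properties.
\begin{enumerate}
\item The initial pieces are red. The final pieces are blue, by \eqref{eq:gromov} and $(u|w)_v=0$. So the color changes an odd number of times along $\alpha$.
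\item If $P,Q$ have different colors, then $(u_P|u_Q)_v\le s$. If they are also far, then $\diam_\E(P^v\cap Q^v)\le N+2(s+\delta+1)$ by Lemma \ref{lem:overlap}.
\item Consecutive pieces $P,Q$ of different colors are both near, since $s\ge(u_P|u_Q)_v\ge d_\B(v,u_P)-2L$, and likewise for $Q$.
\end{enumerate}

Mark one vertex in the shadow in $T_v$ of each cut point. Each piece $P$ then gives a geodesic $I_P\subset P^v$ between two marked vertices, and these geodesics form a closed path in a tree. Hence, as $1$--chains modulo $2$,
\[\sigma:=\sum_{P\text{ red}}I_P=\sum_{P\text{ blue}}I_P .\]
The boundary of $\sigma$ is the sum of the marked vertices of the color changes. Regard $\sigma$ as a graph on the vertex set of $T_v$. Each component contains an even number of these marks, counted with multiplicity. By (1), some component contains both a mark of a change on $\alpha$ and a mark of a change on $\beta$.

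Let $A$ and $B$ be the unions of the shadows of the near pieces of $\alpha$ and of $\beta$. By (3), we have found a path in $\sigma$ from $A$ to $B$, possibly of length zero. Let $I$ be a shortest one. If $I$ has more than one edge, then each edge has an endpoint outside $A\cup B$. Being an edge of $\sigma$, it therefore lies in $P^v\cap Q^v$ for a far red $P$ and a far blue $Q$. So $I$ is covered by at most $k^2$ of the subtrees in (2). In any case, the ends of $I$ are $o(n)$ apart in $\E$.

By \eqref{eq:meet}, the ends of $I$ are within $D+L+1$ of points $x_\alpha\in\alpha$ and $x_\beta\in\beta$. Thus $d_\E(x_\alpha,x_\beta)=o(n)$. Both points project within $o(n)$ of $v$, so both are at least $n/400-o(n)$ from $x$ and from $x'$. Therefore $d_c(x_\alpha,x_\beta)\ge n/200-o(n)$, a contradiction for large $n$.
\end{proof}

\section{The hierarchy for rank 1 PGF groups}\label{sec:hhg}

\subsection{The combinatorial criterion}
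Let $X$ be a flag simplicial complex and $W$ a graph whose vertices are the maximal simplices of $X$. Form $X^{+W}$ from the $1$--skeleton of $X$ by joining all vertices of $\sigma$ to all vertices of $\sigma'$ whenever $\sigma,\sigma'$ are adjacent in $W$. Let $\Delta$ be a non-maximal simplex, possibly empty. We write $\C(\Delta)$ for the full subgraph of $X^{+W}$ on $\lk\Delta$. We write $Y_\Delta$ for the full subgraph on those vertices that lie in no simplex with the same link as $\Delta$.

\begin{theorem}[{\cite[Theorem 1.18, Remark 1.19]{BHMS}}]\label{thm:BHMS}
Suppose that the following hold for some $\delta_0$ and all non-maximal simplices $\Delta,\Delta'$.
\begin{enumerate}
\item[(C1)] Chains of links under proper inclusion have length at most $\delta_0$.
\item[(C2)] There is a simplex $\Delta''\supseteq\Delta$ with $\lk\Delta''\subseteq\lk\Delta'$ such that $\lk\Delta''$ contains each link $\lk\Theta\subseteq\lk\Delta\cap\lk\Delta'$ with $\diam\C(\Theta)\ge\delta_0$.
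\item[(C3)] Distinct vertices of $\lk\Delta$ that are adjacent in $X^{+W}$ but not in $X$ lie in $W$--adjacent maximal simplices that both contain $\Delta$.
\item[(C4)] $\C(\Delta)$ is $\delta_0$--hyperbolic.
\item[(C5)] $\C(\Delta)\to Y_\Delta$ is a $(\delta_0,\delta_0)$--quasi-isometric embedding.
\end{enumerate}
If a group acts on $X$ with finitely many orbits of links, and induces a metrically proper and cobounded action on $W$, then it is a hierarchically hyperbolic group.
\end{theorem}

\subsection{Stabilizers and twist coordinates}
From now on each $H_v$ is virtually cyclic. Choose, equivariantly, finite index normal subgroups $\langle\bar t_v\rangle\lhd H_v$ generated by multitwists. Each $\bar t_v$ twists nontrivially about every component of $v$. In this section ``neighbor'' and ``edge'' refer to the forest $\T$ unless we say otherwise. Every vertex has infinitely many neighbors.

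For $x\in T_v$, let $\Gamma_x$ be its stabilizer. The free group $F_x=\Pi\cap\Gamma_x$ acts cocompactly on $C_x$. Let $t_x\in\Gamma$ be the lift of $\bar t_v$ that fixes the limit set of $C_x$ pointwise. It commutes with $F_x$ and fixes every neighbor of $x$, and $gt_xg^{-1}=t_{gx}^{\pm1}$ for $g\in\Gamma$. Hence
\[E_x=F_x\times\langle t_x\rangle\]
is normal and of finite index in $\Gamma_x$. For a neighbor $y$ we have $t_y=c_{xy}t_x$, where $c_{xy}\in F_x$ is a nontrivial translation along the wall $C_x\cap C_y$. So $\langle t_x,t_y\rangle\cong\mathbb Z^2$ has finite index in $\Gamma_x\cap\Gamma_y$.

Fix an edge $x_0y_0$ and a finite symmetric generating set of $\Gamma$ containing $1$. Choose a finite set $\Sigma$ of vertices of $\T$ containing:
\begin{itemize}
\item the translates of $x_0$ and $y_0$ by the generators;
\item both ends of an edge from each orbit of edges;
\item for one $x$ in each orbit, representatives of the $F_x$--orbits of its neighbors, and their translates by a finite generating set of $F_x$.
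\end{itemize}
Enlarge $\Sigma$ so that it spans a connected subgraph of $\E$, and so that each nonempty $\Sigma\cap T_v$ spans a subtree with at least one edge. Put
\[P_x=\{g\in\Gamma: x\in g\Sigma\}.\]
Then $gP_x=P_{gx}$, and $P_x$ is a nonempty finite union of cosets $E_xg_i$. For an edge $xy$, the set $P_x\cap P_y$ is a nonempty finite union of cosets of $\langle t_x,t_y\rangle$.

\begin{lemma}\label{lem:coord}
There are functions $\phi_x\colon P_x\to\mathbb R$ and a $\Gamma$--invariant family of pseudometrics $D_x$ on the sets $P_x$ such that, for all $g,g'\in P_x$, all $k\in\mathbb Z$ and all neighbors $y$ of $x$,
\[D_x(g,g')=|\phi_x(g)-\phi_x(g')|+O(1),\]
\[\phi_x(t_x^kg)=\phi_x(g)\pm k+O(1),\qquad\phi_x(t_y^kg)=\phi_x(g)+O(1).\]
The sign depends only on $x$.
\end{lemma}

\begin{proof}
It suffices to treat one $x$ in each orbit. The elements $c_{xy}$ form one $F_x$--conjugacy class for each boundary curve of $C_x/F_x$, and distinct classes have no conjugate nontrivial powers. Counting quasimorphisms \cite{Brooks} therefore give a homogeneous quasimorphism on $F_x$ equal to $-1$ on every $c_{xy}$. Adding the exponent of $t_x$ gives a homogeneous quasimorphism $\psi$ on $E_x$ with $\psi(t_x)=1$ and $\psi(t_y)=0$ for all neighbors $y$.

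For $r\in\Gamma_x$ define $\epsilon(r)=\pm1$ by $rt_xr^{-1}=t_x^{\epsilon(r)}$. Let $\phi(e)$ be the average of $\epsilon(r)\psi(rer^{-1})$ over a transversal of $E_x$ in $\Gamma_x$. Then $\phi(t_x)=1$, $\phi(t_y)=0$ and $\phi(rer^{-1})=\epsilon(r)\phi(e)$. Set $\phi_x(eg_i)=\phi(e)$. The last two formulas of the lemma follow.

Write $h\in\Gamma_x$ as $e_0r$, with $e_0\in E_x$ and $r$ in the transversal. Since $heg_i=e_0(rer^{-1})rg_i$, we get $\phi_x(hg)=\phi(e_0)+\epsilon(r)\phi_x(g)+O(1)$. So we may take
\[D_x(g,g')=\sup_{h\in\Gamma_x}|\phi_x(hg)-\phi_x(hg')|.\qedhere\]
\end{proof}

Writing elements of $P_x\cap P_y$ as $t_x^it_y^jg$, with $g$ in a finite set, gives the following, uniformly over edges $xy$.
\begin{enumerate}
\item[$(*)$] The map $(\phi_x,\phi_y)\colon P_x\cap P_y\to\mathbb R^2$ has coarsely dense image, and the distance in $\Gamma$ between two points is bounded in terms of the distance between their images.
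\end{enumerate}

\subsection{The pair $(X,W)$}
Let $A_x=\{x\}\times P_x$, and let $\cone(x)$ be the graph joining $x$ to each point of $A_x$. The flag complex $X$ is the union of these cones, with $\cone(x)$ completely joined to $\cone(y)$ for each edge $xy$. Its maximal simplices are the sets $\{x,a,y,b\}$, where $xy$ is an edge, $a\in A_x$ and $b\in A_y$.

For a large constant $\rho$, associate subsets of $\Gamma$ to vertices and simplices of $X$ by
\[U(x)=P_x,\qquad U(x,g)=\{g'\in P_x:D_x(g,g')\le\rho\},\qquad U(\sigma)=\bigcap_{\xi\in\sigma}U(\xi).\]
By $(*)$, for large $\rho$ the sets $U(\sigma)$ with $\sigma$ maximal are nonempty and uniformly bounded. We also take $\rho$ so large that $U(\sigma_0)$ contains the generators of $\Gamma$, where $\sigma_0=\{x_0,(x_0,1),y_0,(y_0,1)\}$. Distinct maximal simplices $\sigma,\sigma'$ are adjacent in $W$ if
\begin{enumerate}
\item[(W1)] $U(\sigma)\cap U(\sigma')\ne\emptyset$, or
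\item[(W2)] $\sigma=\{x,a,y,b\}$ and $\sigma'=\{x,a,y',b'\}$ with $U(b)\cap U(b')\neq\emptyset$, where $y=y'$ is allowed.
\end{enumerate}
The group $\Gamma$ acts on $X$ and on $W$.

\begin{lemma}\label{lem:W}
The orbit map $\Gamma\to W$ is a quasi-isometry. Distinct vertices $\xi,\xi'$ are adjacent in $X^{+W}$ if and only if $U(\xi)\cap U(\xi')\ne\emptyset$.
\end{lemma}

\begin{proof}
By (W1), the map $g\mapsto g\sigma_0$ is $1$--Lipschitz, and $\sigma$ is within $1$ of $g\sigma_0$ for each $g\in U(\sigma)$. So $\sigma\mapsto U(\sigma)$ is a coarse inverse, provided that $U(\sigma)$ and $U(\sigma')$ are close for adjacent $\sigma,\sigma'$. This is clear for (W1), and follows from $(*)$ for (W2) with $y=y'$. If $y\ne y'$, take $g\in U(b)\cap U(b')$. The forest $g\Sigma$ contains $y$ and $y'$, hence their midpoint $x$. So $t_x^kg\in P_x\cap P_y\cap P_{y'}$ for all $k$. By Lemma \ref{lem:coord}, a suitable $k$ makes the value of $\phi_x$ close to its values on $U(a)$, and changes $\phi_y$ and $\phi_{y'}$ by only $O(1)$. By $(*)$, this point is close to both $U(\sigma)$ and $U(\sigma')$.

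Adjacent vertices of $X^{+W}$ have intersecting sets, by the definitions and because $U(b)\subseteq U(y)$. Conversely, let $g\in U(\xi)$ with $\xi\in\cone(x)$. Then $g\Sigma$ contains a neighbor $y$ of $x$. Using $(y,g)$, and $(x,g)$ if $\xi=x$, we extend $\xi$ to a maximal $\sigma$ with $g\in U(\sigma)$. If also $g\in U(\xi')$, do the same for $\xi'$ and apply (W1).
\end{proof}

Let $Q_x$ be the union of the cones of the neighbors of $x$. The nonempty simplices in $\cone(x)$ have links $A_x*Q_x$, $\{x\}*Q_x$ and $Q_x$. A simplex meeting both $\cone(x)$ and $\cone(y)$ has as its link the join of one of $A_x,\{x\},\emptyset$ with one of $A_y,\{y\},\emptyset$. So there are finitely many orbits of links, and we may choose constants for one link at a time. Every link other than $X$, $Q_x$ and $A_x$ has diameter at most $2$.

\begin{proposition}\label{prop:C1-4}
Conditions {\rm(C1)--(C4)} hold.
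\end{proposition}

\begin{proof}
(C1) There are finitely many types of link in the list above, and no link properly contains another of the same type.

(C2) If $\Delta$ or $\Delta'$ is empty, take $\Delta''=\Delta\cup\Delta'$. Otherwise put $J=\lk\Delta\cap\lk\Delta'$. We need only account for the sets $A_y$ and $Q_y$ contained in $J$. Suppose first that $\Delta,\Delta'\subseteq\cone(x)$. Take $\Delta''=\{x\}$ if both equal $\{x\}$. If not, then $J\subseteq\{x\}*Q_x$, and any $\Delta''=\{x,a\}$ containing $\Delta$ works.

In all other cases $J$ lies in the cones over one edge, so it contains no $Q_y$ and at most two sets $A_y$. Note that $A_y\subseteq\lk\Delta$ forces $\Delta\subseteq\{y\}\cup Q_y$. If $J$ contains no $A_y$, take $\Delta''$ maximal. If it contains exactly one, take $\Delta''$ of the form $\{x,a,y\}$. If it contains $A_x$ and $A_y$, then $\Delta\subseteq\{x,y\}$, and we take $\Delta''=\{x,y\}$.

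(C3) We may assume $\Delta\ne\emptyset$. Let the two vertices be $\xi\in\cone(y)$ and $\xi'\in\cone(y')$, and take $g\in U(\xi)\cap U(\xi')$. They are not adjacent in $X$, so either both lie in $A_y$, or $y,y'$ are at distance $2$. In both cases $\Delta\subseteq\{x,a,y\}\cap\{x,a,y'\}$ for some common neighbor $x$ and some $a\in A_x$. Put $b=\xi$ if $\xi\in A_y$ and $b=(y,g)$ otherwise. Define $b'$ likewise, and apply (W2).

(C4) Collapsing each cone to its apex is a quasi-isometry from $X^{+W}$ to the graph on the vertices of $\T$ in which $y,y'$ are adjacent when $P_y\cap P_{y'}\neq\emptyset$. This graph is connected, since $W$ is, and its edges are the translates of pairs in $\Sigma$. So it is bi-Lipschitz to $\E$, and hyperbolic by Theorem \ref{thm:hyp}.

In the same way, the graph on $Q_x$ collapses to a graph on the neighbors of $x$, which is connected by the choice of $\Sigma$. An element of $\Gamma$ taking one pair of neighbors to another fixes $x$, and $t_x$ acts trivially on the neighbors. So $F_x$ acts with finitely many orbits of edges, and the vertex stabilizers are its boundary subgroups. The graph is thus quasi-isometric to a Cayley graph of the free group $F_x$ with these cyclic subgroups coned off, which is hyperbolic \cite{Bow}.

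Finally, two vertices of $A_x$ are adjacent if their $D_x$--distance is at most $\rho$, and only if it is at most $2\rho$. For large $\rho$, Lemma \ref{lem:coord} shows that $\phi_x$ is a quasi-isometry from this graph to $\mathbb R$.
\end{proof}

\subsection{Retractions onto the unbounded links}
Fix $x\in T_v$ and write $t=t_x$. Let $\pr\colon\HH\to C_x$ be the closest point projection. Fix a component $\nu$ of $v$ and a finite set $\mu$ of curves filling $S$, and let $d_\nu$ be distance in the annular curve graph of $\nu$. This graph is a quasi-line on which $\langle\bar t\,\rangle$ acts metrically properly and coboundedly.

\begin{lemma}\label{lem:proj}
If $y\in T_z$ with $z\neq v$, then $\diam\pr(C_y)$ is bounded in terms of $d_\nu(z,\mu)$.
\end{lemma}

\begin{proof}
Let $v'$ follow $v$ on a geodesic $[v,z]$. Every vertex of $[v',z]$ crosses $\nu$ by Lemma \ref{lem:fill}, so Lemma \ref{lem:bgi} bounds $d_\nu(v',z)$, and hence $d_\nu(v',\mu)$. The vertices adjacent to $v$ in $\B$ form finitely many $\langle\bar t\,\rangle$--orbits. So $v'$ lies in a finite set.

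For $a,b\in C_y$, the geodesic $[a,b]\subset C_y$ contains a segment $J$ of length $d(\pr\,a,\pr\,b)-O(1)$ that stays close to $C_x$. The $v$--walls are uniformly separated, so $J$ is a union of boundedly many segments, each lying in one $v$--region. The two ends of such a segment give lifts of $[v,z]$ with the same endpoints. By Lemma \ref{lem:flare} with $L=0$, the segment is covered by at most $N+1$ of the $v'$--regions. Since $v\cup v'$ fills, the intersection of a $v$--region and a $v'$--region has bounded diameter. So $J$ has bounded length.
\end{proof}

We now define a gate $\gate\colon\Gamma\to E_x$, by untwisting and then projecting. Fix $a_0\in C_x$ and a $\Pi$--equivariant map $o\colon\Gamma\to\HH$ with $o(g)\in C_{gx_0}$. For $g\in\Gamma$ choose $k(g)\in\mathbb Z$ so that $g^*=t^{-k(g)}g$ satisfies
\begin{equation}\label{eq:untwist}
d_\nu(\mu,\bar g^*\mu)=O(1).
\end{equation}
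Choose $f(g)\in F_x$ with $f(g)a_0$ close to $\pr(o(g^*))$, and set $\gate(g)=f(g)\,t^{k(g)}$.

\begin{proposition}\label{prop:gate}
The gate has the following properties, with distances measured in $E_x$.
\begin{enumerate}
\item For $eg_i\in P_x$, the element $\gate(eg_i)$ is close to $e$.
\item If $x'\notin T_v$, then $\gate(P_{x'})$ has bounded diameter.
\item Let $x'\in T_v-\{x\}$, and let $y$ be the neighbor of $x$ in the direction of $x'$. For $g\in P_{x'}$, the vertex $\gate(g)^{-1}y$ lies in a fixed finite set of neighbors of $x$. If $x'\ne y$, then $\gate(P_{x'})$ lies close to a single coset $\langle t_y\rangle f_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $g=ft^jg_i$ with $f\in F_x$, then \eqref{eq:untwist} gives $k(g)=j+O(1)$. So $o(g^*)$ is the image under $f$ of one of finitely many points, and $f(g)$ is close to $f$.

For (2) and (3) we first show that
\begin{equation}\label{eq:near}
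g\in P_{x'}\quad\Longrightarrow\quad f(g)a_0\text{ is close to }\pr\big(C_{t^{-k(g)}x'}\big).
\end{equation}
Both $g^*x_0$ and $t^{-k(g)}x'$ lie in $g^*\Sigma$. Each $z\in p(g^*\Sigma)$ has bounded intersection with $\bar g^*\mu$, so $d_\nu(z,\mu)$ is bounded when $z\ne v$. If $v\notin p(g^*\Sigma)$, then Lemma \ref{lem:proj} applies to all the regions of $g^*\Sigma$. Their union is connected and contains $o(g^*)$, which gives \eqref{eq:near}. If $v\in p(g^*\Sigma)$, then $\bar g^*$ lies in one of finitely many cosets of $\langle\bar t\,\rangle$, and so in a finite set by \eqref{eq:untwist}. By $\Pi$--equivariance, $o(g^*)$ is then close to every region of $g^*\Sigma$, and \eqref{eq:near} follows again.

(2) For $g\in P_{x'}$ the distance $d_\nu(px',\bar g\mu)$ is bounded, so $k=k(g)$ stays in an interval of bounded length. For each such $k$, the set $\pr(C_{t^{-k}x'})$ is bounded by Lemma \ref{lem:proj}. The element $t$ is realized by a quasi-isometry of $\HH$ that moves the points of $C_x$ a bounded distance. Quasi-isometries coarsely preserve convex hulls and closest point projections, so these sets are close to one another. Now apply \eqref{eq:near}.

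(3) Let $\ell=C_x\cap C_y$ and $k=k(g)$. As $t$ fixes $x$ and $y$, the region $C_{t^{-k}x'}$ lies behind $\ell$ and projects into $\ell$. By \eqref{eq:near}, the wall $f(g)^{-1}\ell$ passes close to $a_0$, which proves the first claim.

If $x'\ne y$, let $\ell'$ be the second wall crossed from $x$ to $x'$, and put $c=c_{xy}$. We have $t^{-k}=c^kt_y^{-k}$, and $t_y$ preserves $\ell'$ and its sides. So $C_{t^{-k}x'}$ lies behind $c^k\ell'$ and projects into $c^k\pr(\ell')$. Since the $v$--walls are uniformly separated, $\pr(\ell')$ is bounded, and hence close to $f_0a_0$ for some $f_0\in F_x$. Thus $\gate(g)$ is close to $c^kf_0t^k=t_y^kf_0$.
\end{proof}

\begin{proposition}\label{prop:C5}
Condition {\rm(C5)} holds.
\end{proposition}

\begin{proof}
Only the links $Q_x$ and $A_x$ need an argument. In both cases $E_x$ acts on the connected graph $\C(\Delta)$. Fix $\xi_0\in\C(\Delta)$ and define $\pi\colon\Gamma\to\C(\Delta)$ by $\pi(g)=\gate(g)\xi_0$. It suffices to show that $\pi(U(\xi))$ has bounded diameter for each vertex $\xi\in Y_\Delta$, and is close to $\xi$ when $\xi\in\C(\Delta)$. Indeed, adjacent vertices have intersecting sets by Lemma \ref{lem:W}, so $\xi\mapsto\pi(U(\xi))$ is then a coarsely Lipschitz coarse retraction.

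Let $\xi\in\cone(x')$, so that $U(\xi)\subseteq P_{x'}$. If $x'\notin T_v$, use Proposition \ref{prop:gate}(2). So assume $x'\in T_v$.

If $\lk\Delta=Q_x$, then $Y_\Delta$ omits $\cone(x)$, so $x'\ne x$. By Proposition \ref{prop:gate}(3), $\pi(P_{x'})$ is close to the neighbor $y$ of $x$ in the direction of $x'$. When $\xi\in Q_x$, this neighbor is $x'$, which is within $1$ of $\xi$.

If $\lk\Delta=A_x$, then $Y_\Delta$ omits $x$ and $Q_x$. So either $\xi\in A_x$ or $d_{T_v}(x,x')\ge2$. In the first case, Proposition \ref{prop:gate}(1) shows that for $g\in U(\xi)$ the vertex $\pi(g)$ is close to $(x,g)$, which is within $1$ of $\xi$. In the second, Proposition \ref{prop:gate}(3) puts $\pi(P_{x'})$ close to one orbit of $\langle t_y\rangle$. Such orbits are uniformly bounded by Lemma \ref{lem:coord}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:LR}]
Propositions \ref{prop:C1-4} and \ref{prop:C5} give (C1)--(C5). The group $\Gamma$ has finitely many orbits of links, and it acts metrically properly and coboundedly on $W$ by Lemma \ref{lem:W}. Theorem \ref{thm:BHMS} now gives Theorem \ref{thm:main}, of which Theorem \ref{thm:LR} is a special case.
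\end{proof}

\begin{thebibliography}{DDLRS}
\bibitem[BHMS]{BHMS} J. Behrstock, M. Hagen, A. Martin and A. Sisto, \emph{A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups}, J. Topol. 17 (2024).
\bibitem[BF]{BF} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992).
\bibitem[Bon]{Bon} E. Bongiovanni, \emph{Extensions of finitely generated Veech groups}, preprint (2024).
\bibitem[Bow]{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).
\bibitem[Bro]{Brooks} R. Brooks, \emph{Some remarks on bounded cohomology}, Ann. of Math. Stud. 97 (1981).
\bibitem[CR]{CR} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. 76 (2007).
\bibitem[DDLRS]{DDLRS} S. Dowdall, M. Durham, C. Leininger, J. Russell and A. Sisto, \emph{Hierarchically hyperbolic surface-by-surface groups}, arXiv:2609.40240.
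\bibitem[DDLS]{DDLS} S. Dowdall, M. Durham, C. Leininger and A. Sisto, \emph{Extensions of Veech groups II: hierarchical hyperbolicity and quasi-isometric rigidity}, Comment. Math. Helv. 99 (2024).
\bibitem[FM]{FM} B. Farb and L. Mosher, \emph{Convex cocompact subgroups of mapping class groups}, Geom. Topol. 6 (2002).
\bibitem[HMS]{HMS} M. Hagen, A. Martin and A. Sisto, \emph{Extra-large type Artin groups are hierarchically hyperbolic}, Math. Ann. 388 (2024).
\bibitem[HRSS]{HRSS} M. Hagen, J. Russell, A. Sisto and D. Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, Ann. Inst. Fourier.
\bibitem[Ham]{Ham} U. Hamenst\"adt, \emph{Word hyperbolic extensions of surface groups}, preprint (2005).
\bibitem[HM]{HM} D. Hume and J. Mackay, \emph{Poorly connected groups}, Proc. Amer. Math. Soc. 148 (2020), 4653--4664.
\bibitem[KL]{KL} A. Kent and C. Leininger, \emph{Shadows of mapping class groups: capturing convex cocompactness}, Geom. Funct. Anal. 18 (2008).
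\bibitem[KLS]{KLS} A. Kent, C. Leininger and S. Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. 637 (2009).
\bibitem[LR]{LR} C. Leininger and A. Reid, \emph{A combination theorem for Veech subgroups of the mapping class group}, Geom. Funct. Anal. 16 (2006).
\bibitem[Man]{Man} G. Mangioni, \emph{Short hierarchically hyperbolic groups I: uncountably many coarse median structures}, arXiv:2410.09232.
\bibitem[MM1]{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I}, Invent. Math. 138 (1999).
\bibitem[MM2]{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II}, Geom. Funct. Anal. 10 (2000).
\bibitem[MS]{MS} M. Mj and P. Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. 22 (2012).
\bibitem[Osi]{Osin} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).
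\bibitem[Uda]{Udall} B. Udall, \emph{Combinations of parabolically geometrically finite groups and their geometry}, arXiv:2307.06468.
\bibitem[Wat]{Wat} Y. Watanabe, \emph{Intersection numbers in the curve graph with a uniform constant}, arXiv:1502.06367.
\end{thebibliography}

\end{document}
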